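\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{\bf Rational Expectations Equilibria Are Uncomputable, and Approximate Equilibria Take Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation of equilibria in stochastic economies with one good, one Lucas tree, no short sales, and agents who have identical CRRA preferences but different incomes. We construct an economy with six agents and rational data in which equilibria exist, but no algorithm can approximate the equilibrium price to within a fixed tolerance. We also show that finding an approximate equilibrium, defined by small errors in the Euler equations, is complete for exponential time. With $H$ agents and polynomially bounded data and accuracy, $2^{O(H\log H)}$ steps suffice, and $2^{\Omega(H)}$ steps are necessary in the worst case. The lower bound uses no unproven complexity hypothesis. The results hold for every rational discount factor and every integer coefficient of relative risk aversion above two.
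\end{abstract}

\section{Introduction}

Models with aggregate risk, heterogeneous agents and incomplete markets are almost always solved numerically, and two difficulties accompany this practice. The first concerns accuracy. A solver returns prices and allocations with small errors in the Euler equations, and these can be far from every exact equilibrium \citep{KS05}. \citet{Kubler} gives a verifiable sufficient condition for closeness, and set-valued iterations converge to the equilibrium set from outside \citep{Feng}. However, no known method is guaranteed to stop with a prescribed error in every economy. The second difficulty concerns cost. The state includes the distribution of wealth, and the cost of grid methods is exponential in its dimension. \citet{Moll} argues that this curse of dimensionality is a reason to give up rational expectations in such models, while a growing literature seeks to overcome it with neural networks (see, e.g., \citealp{Maliar,Azinovic,Goktas}).

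To our knowledge, it has been open whether these difficulties belong to the existing methods or to the equilibrium concept itself. We show that both belong to the concept. They already arise in the heterogeneous-agent Lucas economy of \citet{Duffie} with a single tree and identical preferences. If markets were complete, this economy would have a representative agent, and the price of the tree would solve a linear system with one equation per shock.

We make three contributions. First, we exhibit a six-agent economy in which no algorithm approximates an equilibrium price to within a fixed tolerance. Hence, no solution method for this class of models can always deliver a valid error bound of prescribed size. Second, we prove that approximate equilibria require time exponential in the number of agents, and we give an algorithm that matches this bound up to a logarithm in the exponent. Third, we show that training time is not the only obstacle. Unless $\mathsf{EXP}\subset\mathsf{P/poly}$, some economies have no approximate price function that can be represented by a polynomial-size circuit, and therefore none that can be represented by a polynomial-size neural network evaluated with polynomially many bits.

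The basic idea is to let the market carry out a computation. Consider an agent who must live off his shares in the next period. If his risk aversion exceeds two and he spends little of his current income on them, a rise in tomorrow's price causes a larger fall in today's price. A second, wealthy agent puts a floor under the price. Together they turn each date event into a logical gate, whose inputs are the prices at two successor events. These gates pass information backward in time. A group of small savers passes information forward: their holdings are multiplied in each period by factors that we can prescribe, so the wealth distribution serves as a memory. The main technical task is to prove that \emph{every} equilibrium, exact or approximate, performs the intended computation.

Several strands of earlier work are related. \citet{RW} show that a finite economy with computable utility functions need not have a computable equilibrium. That result depends on specially constructed preferences. With CRRA utility and a finite horizon, the equilibrium conditions are semi-algebraic and can be solved to any accuracy. \citet{Spear} shows that agents may be unable to learn rational expectations by an algorithm, and \citet{CC} discuss undecidable questions in macroeconomics. On the complexity side, static market equilibria are $\mathsf{PPAD}$-hard to approximate, in particular for CES utilities with an elasticity of substitution below one half \citep{CPY}. The same is true for equilibria of mean field games \citep{Yardim}. Such results imply intractability only if $\mathsf{PPAD}\neq\mathsf{FP}$, and they do not imply exponential lower bounds. The unconditional bounds of \citet{CT} for dynamic programming count queries to unknown functions, whereas our economies are explicit lists of rational numbers. The polynomial-time guarantee of \citet{Goktas} concerns stationary points of a loss function, which need not be approximate equilibria.

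Our construction borrows three ideas. Strong income effects as a source of instability go back to \citet{Grandmont}. Borrowing constraints that make infinitely lived agents act like overlapping generations appear in \citet{Townsend} and \citet{Woodford}. Storing the memory of a machine in real state variables is familiar from dynamical systems \citep{Koiran}.

Section~\ref{sec:model} describes the economy, states the results, proves existence and gives the algorithm. Section~\ref{sec:prog} constructs economies that run programs and derives the lower bounds. Section~\ref{sec:con} concludes.

\section{A Markovian exchange economy}\label{sec:model}

\subsection{The economy}

Dates are $t=0,1,\ldots$. Shocks $z_t$ follow a Markov chain with $Z$ states and transition probabilities $\pi(z'|z)$. A date event is a finite history of shocks that has positive probability. There is one perishable good, and there are $H$ price-taking agents with the common utility function
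\[
\E\sum_{t=0}^\infty\beta^t u(c_t),\qquad u(c)=\frac{c^{1-\gamma}}{1-\gamma}.
\]
Agent $h$ has the endowment $e_h(z)\ge0$. The only asset is a tree in unit supply with dividend $d(z)$. We denote its price by $q$ and write $p=q+d$. An agent who enters a date event with $\theta_h^-$ shares chooses $c_h\geq 0$ and $\theta_h$ subject to
\begin{equation}\label{budget}
c_h+q\theta_h=e_h(z)+p\,\theta_h^-,\qquad \theta_h\ge0 .
\end{equation}
An initial condition consists of a shock $z_0$ and of nonnegative initial shares that sum to one.

\begin{definition}
An \emph{equilibrium} is a process of nonnegative prices, consumptions and holdings such that each agent maximizes utility subject to \eqref{budget}, and $\sum_h\theta_h=1$ at every date event.
\end{definition}

With primes denoting the next period, let
\[
V_h=\beta\,\E_t\left[p'\,(c_h/c_h')^{\gamma}\right],\qquad N_h=q\,(\theta_h/c_h)^\gamma .
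\]
Thus, $V_h$ is the agent's marginal valuation of a share.

\begin{definition}\label{def:eps}
For $0\le\epsilon\le1/2$, an \emph{$\epsilon$-equilibrium} is a process with $q>0$ and $c_h>0$ that satisfies \eqref{budget} and $\sum_h\theta_h=1$, such that each $N_h$ is bounded and, at every date event,
\begin{equation}\label{euler}
V_h\le(1+\epsilon)q,\qquad\text{and}\qquad V_h\ge(1-\epsilon)q\ \text{ if }\theta_h>0 .
\end{equation}
\end{definition}

Boundedness of $N_h$ replaces the transversality condition. It holds for every numerical solution with bounded prices and consumption bounded away from zero. Let $Y=\max_z\{d(z)+\sum_he_h(z)\}$. Since some agent holds at least $1/H$ shares,
\begin{equation}\label{qbound}
q\le (HY)^\gamma\max_hN_h ,
\end{equation}
so prices are bounded in every $\epsilon$-equilibrium.

\subsection{Assumptions}

The following assumption is maintained throughout.

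\begin{assumption}\label{ass}\mbox{}
\begin{enumerate}
\item The discount factor $\beta\in(0,1)$ is rational, and $\gamma\ge3$ is an integer. Both are fixed, and constants may depend on them.
\item Probabilities, endowments, dividends and initial shares are rational, and $d(z)>0$ for all $z$.
\item Each agent has a positive initial share or a positive endowment in every state.
\end{enumerate}
\end{assumption}

By part 3, every agent attains finite utility without trading.

\subsection{Main results}

Our first result concerns exact equilibria.

\begin{theorem}\label{thm1}
There are an economy with six agents and a number $\eta>0$ with the following properties.
\begin{enumerate}
\item An equilibrium exists for every initial condition that satisfies Assumption~\ref{ass}.
\item No algorithm, given such an initial condition, always returns a number within $\eta$ of the date-0 price of some equilibrium.
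\item For one such initial condition, no equilibrium price process is computable. That is, no algorithm approximates it at a given date event to a given accuracy.
\end{enumerate}
\end{theorem}

Part 2 also rules out uniform approximation by continuous functions. Every continuous function of the state misses all equilibrium prices by more than $\eta/2$ at some initial condition. Otherwise, nearby polynomials with rational coefficients, one for each shock, would provide the algorithm.

Our second result concerns the problem that is solved in practice, which we call \textsc{Price}. The input consists of an economy, an initial condition, a rational $\epsilon\in(0,1/2]$, and an integer $M$ such that $H,Z,1/\epsilon\le M$ and all endowments and dividends lie in $[1/M,M]$. The output is a number within $\epsilon$ of the date-0 price of some $\epsilon$-equilibrium.

\begin{theorem}\label{thm2}
There are constants $C,c>0$ with the following properties.
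\begin{enumerate}
\item \textsc{Price} can be solved in time $M^{CH}$ times a polynomial in the length of the input.
\item \textsc{Price} is $\mathsf{EXP}$-hard, even on instances for which $M$ and the length of the input are at most $H^C$. Every deterministic algorithm that solves it takes more than $2^{cH}$ steps on infinitely many of these instances.
\item Unless $\mathsf{EXP}\subset\mathsf{P/poly}$, there is a sequence of such economies for which no circuits of size polynomial in $H$ solve \textsc{Price} as a function of the initial shares.
\end{enumerate}
\end{theorem}

We prove the first part of each theorem in the rest of this section. The remaining parts are proved in Section~\ref{sec:prog}.

\subsection{Existence}

We use the standard truncation argument (see \citealp{Radner,Duffie}) and give the details because we allow for zero endowments.

\begin{lemma}\label{lem:exist}
Let $\underline d=\min_zd(z)$ and $\bar N=\beta\,\underline d^{\,1-\gamma}/(1-\beta)$. Every equilibrium is a $0$-equilibrium with $N_h\le\bar N$, and an equilibrium exists.
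\end{lemma}

\begin{proof}
An optimal plan has finite utility and therefore positive consumption. Varying the holding at one date event gives \eqref{euler} with $\epsilon=0$, and hence $q>0$. Fix a date event with $\theta_h>0$, drop the index $h$, and let $J=\E_t\sum_{i\ge1}\beta^ic_{t+i}^{1-\gamma}$. The agent could keep his shares forever, so
\[
J\le\beta(\theta\underline d)^{1-\gamma}/(1-\beta).
\]
He could also scale his current and all future holdings by $1-\alpha$. This adds $\alpha q\theta$ to current consumption and leaves him at least the fraction $1-\alpha$ of all later consumption. Letting $\alpha\to0$ gives $q\theta c^{-\gamma}\le J$. The two inequalities imply $N_h\le\bar N$.

For existence, end the economy at date $k$, with a final price of zero, and add $1/k$ to all endowments. Restrict holdings to $[0,2]$ and prices to $[0,Q+1]$, where $Q=\bar N(H(Y+H))^\gamma$. The bound $N_h\le\bar N$ still holds for optimal plans. At each date event before $k$, let an auctioneer choose $q$ to maximize $q(\sum_h\theta_h-1)$. Since endowments are positive, budget sets vary continuously with prices, and Kakutani's theorem gives a fixed point.

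Suppose that the market fails to clear at some date event, and take an earliest one. Under excess supply, $q=0$ and every agent demands two shares, a contradiction. Under excess demand, $q=Q+1$, total consumption is at most $Y+H$, and some agent holds more than $1/H$. Then $N_h\le\bar N$ gives $q\le Q$, again a contradiction. Hence markets clear, and the upper bound on holdings does not bind.

Comparison with the no-trade plan bounds $\E\sum_{t\le k}\beta^tc_{h,t}^{1-\gamma}$ uniformly in $k$. At each fixed date event, consumption therefore stays in a compact subset of $(0,\infty)$. A diagonal subsequence converges to a $0$-equilibrium, and $\E\sum_t\beta^tc_{h,t}^{1-\gamma}<\infty$ by Fatou's lemma. Since $q\theta_hc_h^{-\gamma}=q^{1-1/\gamma}N_h^{1/\gamma}c_h^{1-\gamma}$, it follows that $\beta^T\E[q_T\theta_{h,T}c_{h,T}^{-\gamma}]\to0$. By concavity and \eqref{euler}, this expression bounds the gain up to date $T$ from any other feasible plan. The limit plans are therefore optimal.
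\end{proof}

\subsection{A computational method}

Part 1 of Theorem~\ref{thm2} follows from a discrete version of the set iteration in \citet{Duffie}, \citet{KS03} and \citet{Feng}.

Consider an instance of \textsc{Price}. At any date event, an agent can secure consumption of $1/M$ forever, so equilibrium consumption is at least $(1-\beta)^{1/(\gamma-1)}/M$. Together with \eqref{euler}, \eqref{qbound} and Lemma~\ref{lem:exist}, this shows that all equilibrium prices and consumptions lie in $[2/M',M'/2]$, where $M'$ is a fixed power of $M$.

Let $1/\Delta$ be a sufficiently large fixed power of $M$. A \emph{cell} is a tuple $(z,\theta^-,\theta,q)$ with the following properties. The price and the vector $\theta$ lie on the grid of mesh $\Delta$, and $\theta$ lies in the unit simplex. The vector $\theta^-$ is either such a grid vector or the initial vector. Finally, $q$ and the consumptions implied by \eqref{budget} lie in $[1/M',M']$. There are $M^{O(H)}$ cells.

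\begin{algorithm}[t]
\caption{\textit{Set iteration for} \textsc{Price}}\label{alg}
\begin{enumerate}\setcounter{enumi}{-1}
\item Start with the set of all cells.
\item For a cell $(z,\theta^-,\theta,q)$ and each $z'$ with $\pi(z'|z)>0$, list the vectors $(\pi(z'|z)\,p'\,(c_h')^{-\gamma})_{h}$ of all remaining cells $(z',\theta,\theta',q')$, rounded to the grid. Compute all sums with one vector from each list, adding one list at a time.
\item Delete the cell unless some sum, used for $(\E_t[p'(c_h')^{-\gamma}])_h$, satisfies \eqref{euler} with error $\epsilon/2$.
\item Repeat steps 1 and 2 until no cell can be deleted. Report the price of a remaining cell that matches the initial condition.
\end{enumerate}
\end{algorithm}

Each set of partial sums in Algorithm~\ref{alg} has $M^{O(H)}$ elements, which gives the stated running time. To see that the output is correct, round an exact equilibrium to the grid. For holdings, round down and give the remainder to the largest holder, so that zero holdings stay zero. On the relevant ranges, $V_h/q$ has a Lipschitz constant polynomial in $M$. Hence, the rounded cells pass the test in step 2 using only one another, and none of them is ever deleted. Conversely, following the successors that support a remaining cell produces an $\epsilon$-equilibrium, because the rounding in step 1 changes $V_h/q$ by less than $\epsilon/2$.

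\section{Economies that run programs}\label{sec:prog}

\subsection{Programs and their economies}

A \emph{program} has registers $h=0,\ldots,n$, a finite set of instructions, and an integer parameter $\Lambda\ge n+1$. Each instruction $s$ has two successors $s_1,s_2$, which may coincide. For each register it also has a rational multiplier $m_h(s)\in[1/\Lambda,1-1/\Lambda]$ and a rational inflow $w_h(s)$. We consider two kinds of programs. In a \emph{closed} program, all inflows are zero. In an \emph{open} program, all inflows lie in $[1/\Lambda,1]$.

Let $K$ be a large integer and $\delta=1/K$. Until the end of Section~\ref{sec:gates}, $O(a)$ denotes a quantity bounded in absolute value by $C\Lambda^Ca$, where $C$ depends only on $\beta$ and $\gamma$. We take $K$ to be a sufficiently large polynomial in $\Lambda$. Angle brackets denote the average over the successors $j=1,2$.

The economy has $H=n+4$ agents: one \emph{saver} for each register, two \emph{traders}, and a \emph{dealer}. Its shocks are the \emph{running} states $(s,\phi)$, with $\phi\in\{0,1\}$, and the absorbing states $\omega_*,\omega_0,\ldots,\omega_n$. From $(s,\phi)$, the chain moves to $(s_1,1-\phi)$ and to $(s_2,1-\phi)$ with probability $\bar\pi$ each, and these probabilities are added if $s_1=s_2$. It moves to $\omega_h$ with probability $\pi_h(s)$ and to $\omega_*$ otherwise. Table~\ref{tab} gives dividends and endowments. In state $(s,\phi)$, we call trader $\phi$ employed and the other trader unemployed.

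\begin{table}[ht]\centering
\begin{tabular}{|l|c|c|}\hline
 & running state $(s,\phi)$ & absorbing state $\omega$\\\hline
dividend & $\delta$ & $D$\\
trader $\phi$ & $K+1$ & $K-D$\\
trader $1-\phi$ & $\delta$ & $K-D$\\
dealer & $K$ & $1$\\
saver $h$ & $\delta w_h(s)$ & $\iota$ if $\omega=\omega_h$, and $1$ otherwise\\\hline
\end{tabular}
\caption{Dividends and endowments. We set $\iota=0$ for closed programs and $\iota=\delta^3D$ for open programs.}\label{tab}
\end{table}

It remains to choose $\bar\pi$, $D$ and $\pi_h(s)$. Let $\rho$ and $\kappa$ solve the linear system
\begin{equation}\label{calib}
\rho(1+\delta)\Big(\frac{K}{1+2\delta}\Big)^{\gamma}+\kappa=1,\qquad \rho(1+\delta)+\kappa K^\gamma=1 .
\end{equation}
Both equal $K^{-\gamma}(1+O(\delta))$. Set
\[
\bar\pi=\frac{\rho}{2\beta},\qquad P=\frac{\kappa}{\beta(1-2\bar\pi)},\qquad D=(1-\beta)P ,
\]
and
\begin{equation}\label{xi}
\bar a_h(s)=\frac{m_h(s)}{1+\delta-m_h(s)},\qquad
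\xi_h(s)=\bar a_h(s)^\gamma-\rho(1+\delta)^{1-\gamma}\av{(1+\bar a_h(s_j))^\gamma}.
\end{equation}
Finally, let $\pi_h(s)=\xi_h(s)D^\gamma/(\beta P)$. We have $1/(2\Lambda)\le\bar a_h\le\Lambda$ and $\xi_h=\bar a_h^\gamma+O(\delta)$. Hence $0<\pi_h(s)=O(\delta)$, and the transition probabilities are well defined. All data are rational.

At a running date event, we write $x_h=\theta_h^-$ and $x_h^+=\theta_h$ for the savers' holdings, and we denote their sums by $X$ and $X^+$. We use only initial conditions of the following form. The shock is $(s,0)$, all $x_h$ are positive, $\delta/\Lambda\le X\le\Lambda\delta$, and trader 1 owns the remaining shares.

\subsection{Equilibrium dynamics}

We begin with the absorbing states.

\begin{lemma}\label{lem:abs}
Consider an $\epsilon$-equilibrium with $\epsilon\le\delta^2$. At every date event with an absorbing shock $\omega$, we have $p=P(1+O(\epsilon))$ and $c_h=(e_h(\omega)+D\theta_h^-)(1+O(\epsilon))$ for every agent.
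\end{lemma}

\begin{proof}
Let $R=p'/q$. Aggregate consumption is constant, so some agent has $c_h'\le c_h$, and \eqref{euler} gives $\beta R\le1+\epsilon$. An agent with $\theta_h=0$ has $c_h'\le e_h\le c_h$. Therefore, some agent with $\theta_h>0$ has $c_h'\ge c_h$, which gives $\beta R\ge1-\epsilon$. It follows from \eqref{euler} that $c_h'/c_h\ge1-O(\epsilon)$ for all agents, and that $c_h'/c_h\le1+O(\epsilon)$ if $\theta_h>0$. For the other agents, we already know that $c_h'/c_h\le1$.

Let $S=\sum_{i\ge0}(R_1\cdots R_i)^{-1}=(1+O(\epsilon))/(1-\beta)$, where $R_i$ are the subsequent returns. Prices are bounded, so $p=DS$. Summing the discounted budget constraints gives
\[
(e_h+D\theta_h^-)S=\sum_{i\ge0}\frac{c_{h,t+i}}{R_1\cdots R_i}=c_hS\,(1+O(\epsilon)).\qedhere
\]
\end{proof}

The next lemma is the central step. At running date events, define
\[
v=\frac{q-1}{\gamma X},\qquad \mu=\frac{X^+}{X}.
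\]
A subscript $j$ refers to the successor event with shock $(s_j,1-\phi)$.

\begin{lemma}\label{lem:main}
For a closed program, let $\epsilon=0$ and $W=X$. For an open program, let $\epsilon\le\delta^2$ and $W=\delta$. In every $\epsilon$-equilibrium and at every running date event, $0<X=O(\delta)$ and
\begin{align}
x_h^+&=m_h(s)\,\big(x_h+\delta w_h(s)\big)\,\big(1+O(W)\big),\label{lawx}\\
v&=\mu\max\{0,\;1-(\gamma-1)\av{v_j}\}+O(\delta).\label{lawv}
\end{align}
\end{lemma}

\begin{proof}
All statements refer to running date events, and we drop the agent's index where possible. By Lemma~\ref{lem:abs}, every agent's valuation is
\begin{equation}\label{val}
V=\rho\av{p_j\Big(\frac c{c_j}\Big)^{\gamma}}+(1+O(\epsilon))\,\beta P\sum_\omega\pi(\omega|z)\Big(\frac{c}{e(\omega)+D\theta}\Big)^{\gamma},
\end{equation}
where $\beta P\sum_\omega\pi(\omega|z)=\kappa$.

\medskip\noindent\emph{Step 1: First bounds.}
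The dealer consumes at least $K-q$. If $q\le1$, his valuation is at least $(1-O(\delta))\kappa(K-1)^\gamma=1-O(\delta)$. Hence, at all running date events,
\begin{equation}\label{floor}
q\ge1-O(\delta)\ge1/2 .
\end{equation}
For any agent, the budget constraint gives $p_j\theta\le c_j+q_j\theta_j$, so $\theta/c_j\le1/p_j+\theta_j/c_j$. With \eqref{floor}, we obtain $p_j(\theta/c_j)^\gamma=O(1+N_j)$. If $\theta>0$, we multiply the second inequality in \eqref{euler} by $(\theta/c)^\gamma$ and use \eqref{val}. The result, which is trivial if $\theta=0$, is
\[
(1-\epsilon)N\le O(\rho)\,(1+\av{N_j})+
\begin{cases}2\kappa&\text{for a trader or the dealer,}\\ 2\kappa+2\xi_h(s)&\text{for saver }h.\end{cases}
\]
The supremum of $N$ is finite by Definition~\ref{def:eps}, and $O(\rho)$ is small. Thus, $N=O(K^{-\gamma})$ for the traders and the dealer, and $N=O(1)$ for the savers.

\medskip\noindent\emph{Step 2: The savers remain small.}
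Suppose that $X\le1/4$ at some date event. The savers' budget constraints give $X^+\le1/2$, so one of the other three agents holds at least $1/6$. His consumption is at most $3K$, and therefore $q=N(c/\theta)^\gamma=O(1)$. For a saver, let
\[
a_h=q\theta_h/c_h=q^{1-1/\gamma}N_h^{1/\gamma}.
\]
Then $a_h\le A$ for some $A=O(1)$, and the budget constraint reads
\begin{equation}\label{save}
x_h^+=\frac{a_h}{1+a_h}\cdot\frac{p\,x_h+\delta w_h(s)}{q}.
\end{equation}
Since $p/q\le1+2\delta$,
\begin{equation}\label{contr}
X^+\le\Big(1-\frac1{2+2A}\Big)X+2\delta\sum_hw_h(s).
\end{equation}
By induction from date 0, we have $X\le4\Lambda(1+A)\delta\le1/4$ at all running date events. Consequently, $q=O(1)$ and $a_h=O(1)$ at all of them.

\medskip\noindent\emph{Step 3: The price is close to one.}
The dealer and the employed trader consume $K+O(1)$, whereas the unemployed trader consumes $O(1)$. The latter is employed at both running successors, so his valuation is $O(K^{-\gamma})$, and he buys no shares. It follows that the employed trader always enters the period without shares. Let $g$ be his holding and $f$ the dealer's, so that $f+g+X^+=1$. The valuations of the employed trader and the dealer are
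\begin{align*}
V_{\rm tr}&=\rho\av{p_j\Big(\frac{K+1-qg}{\delta+p_jg}\Big)^{\gamma}}+(1+O(\epsilon))\,\kappa\Big(\frac{K+1-qg}{K-D+Dg}\Big)^{\gamma},\\
V_{\rm de}&=\rho\av{p_j\Big(\frac{K+pf^--qf}{K+p_jf-q_jf_j}\Big)^{\gamma}}+(1+O(\epsilon))\,\kappa\Big(\frac{K+pf^--qf}{1+Df}\Big)^{\gamma}.
\end{align*}
In particular,
\[
V_{\rm de}=1+O(\delta),\qquad V_{\rm tr}=(1+O(\delta))\av{p_j(\delta+p_jg)^{-\gamma}}+O(\delta).
\]
If $g$ were zero, we would have $V_{\rm tr}\ge K^\gamma/3$, contradicting \eqref{euler}. So $g>0$ and $V_{\rm tr}=(1+O(\epsilon))q$.

If $f>0$, the dealer's Euler equation gives $q=1+O(\delta)$. If $f=0$, then $g=1-O(\delta)$, and \eqref{floor} gives $V_{\rm tr}\le(1+O(\delta))\langle p_j^{1-\gamma}\rangle+O(\delta)\le1+O(\delta)$. In both cases, $y:=q-1=O(\delta)$. As this holds at all running date events, the trader's Euler equation now yields $g=1-O(\delta)$, and so $f=O(\delta)$.

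\medskip\noindent\emph{Step 4: Linearization.}
Let $U$ be the largest of $X^+$, $|y|$, $|y_j|$, $f^-$, $f$ and $f_j$, for $j=1,2$. Then $U=O(\delta)$. By \eqref{calib}, both valuations above equal \emph{exactly} one when $U=0$ and $\epsilon=0$.

At that point, the derivative of $V_{\rm tr}$ is $-\gamma+O(\delta)$ with respect to $g$, it is $(1-\gamma)/2+O(\delta)$ with respect to each $y_j$, and it is $O(\delta)$ with respect to $y$. All first derivatives of $V_{\rm de}$ are $O(\delta)$. The second derivatives of both functions are $O(1)$ nearby. The two agents' Euler conditions therefore become
\begin{align}
y&=\gamma(f+X^+)-(\gamma-1)\av{y_j}+O(\delta U+\epsilon),\label{L1}\\
y&\ge-O(\delta U+\epsilon),\qquad\text{and}\qquad y=O(\delta U+\epsilon)\ \text{ if }f>0.\label{L2}
\end{align}
Considering the cases $f=0$ and $f>0$ separately, we obtain
\begin{equation}\label{L3}
y=\max\{0,\;\gamma X^+-(\gamma-1)\av{y_j}\}+O(\delta U+\epsilon).
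\end{equation}

\medskip\noindent\emph{Step 5: The savers' Euler equations.}
For saver $h$, keep only the term $\omega_h$ in \eqref{val}. The first inequality in \eqref{euler} gives $\xi_h\,(c_h/(x_h^++\iota/D))^\gamma=O(1)$. Hence $c_h=O(x_h^++\iota/D)$, and the budget constraint yields
\begin{equation}\label{low}
x_h+\delta w_h(s)=O(x_h^++\iota/D).
\end{equation}
For a closed program, this means $x_h=O(x_h^+)$. For an open program, $\iota/D=\delta^3$ and $w_h\ge1/\Lambda$, so it means $\delta=O(x_h^+)$. In both cases, $x_h^+>0$. Multiplying the Euler equation by $(x_h^+/c_h)^\gamma$ gives
\begin{equation}\label{sav}
(1+O(\epsilon))\,q^{1-\gamma}a_h^\gamma=\rho\av{p_j\Big(\frac{x_h^+}{c_{h,j}}\Big)^{\gamma}}+\xi_h(s)\Big(1+O\Big(\epsilon+\frac{\iota}{Dx_h^+}\Big)\Big)+O(X^+).
\end{equation}

For an open program, the first term on the right is $O(\delta)$ by Step 1, so $a_h=\bar a_h(s)+O(\delta)$. Since $(1+\delta)\bar a_h/(1+\bar a_h)=m_h$, equation \eqref{save} gives \eqref{lawx}. Moreover, $\delta U+\epsilon=O(\delta^2)$ and $\delta=O(X)$. Dividing \eqref{L3} by $\gamma X$ and using $y_j=\gamma X^+v_j$ gives \eqref{lawv}.

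\medskip\noindent\emph{Step 6: Closed programs.}
Here $X$ tends to zero along each path, and we must show that the errors shrink with it. By \eqref{contr} and \eqref{low}, we have $X^+\le X=O(X^+)$, so the values of $X$ at adjacent date events are comparable. For $\zeta>0$ and a bounded process $F$, let
\[
\|F\|=\sup|F|/(X+\zeta),
\]
where the supremum is over all running date events. Then $\Gamma=\|y\|+\|f\|$ is finite, and $U=O(1+\Gamma)(X+\zeta)$.

By \eqref{L2}, the negative part of $y$ has norm $O(\delta)(1+\Gamma)$. Using this bound for $y_j$ in \eqref{L3} gives $\|y\|=O(1+\delta\Gamma)$. Equation \eqref{L1} then gives $\|f\|=O(1+\delta\Gamma)$. Since $\delta$ is small, $\Gamma=O(1)$, uniformly in $\zeta$. Letting $\zeta\to0$, we obtain $U=O(X)$, and \eqref{L3} yields \eqref{lawv}.

Finally, the savers have no endowments in running states, so $x_h^+/c_{h,j}=(1+a_{h,j})/p_j$. Subtracting the second equation in \eqref{xi} from \eqref{sav} gives
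\[
|a_h-\bar a_h(s)|\le O(X)+O(\delta)\max_j|a_{h,j}-\bar a_h(s_j)| .
\]
Taking norms shows that $\|a_h-\bar a_h\|=O(1)$, uniformly in $\zeta$. Thus $a_h=\bar a_h(s)+O(X)$. Since also $p/q=(1+\delta)(1+O(X))$, equation \eqref{save} gives \eqref{lawx}.
\end{proof}

\subsection{Logical operations}\label{sec:gates}

From here on, we use the equilibrium conditions only through \eqref{lawx} and \eqref{lawv}. Let
\[
\tau=\frac1{100\gamma^2},\qquad\lambda=1-\frac\tau2,\qquad \bar m=1-\frac1\Lambda,\qquad\Lambda\ge\frac{20}{\tau}.
\]
We take $K$ so large that the error in \eqref{lawv} is at most $\tau$, and the relative error in \eqref{lawx} is at most $\tau/100$. In particular, $v\ge-\tau$ at every running date event.

We call a running date event \emph{true} if $v\ge1-(\gamma+1)\tau$ and \emph{false} if $v\le\tau$. We call it \emph{weakly true} if $v\ge1/2$ and \emph{weakly false} if $v\le1/(3\gamma)$. The price reveals the truth value:
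\begin{equation}\label{reveal}
q\ge1+2X\ \text{ at true events},\qquad q\le1+X/100\ \text{ at false events}.
\end{equation}

An instruction \emph{keeps} a register if its multiplier is $\bar m$, and it \emph{damps} the register if the multiplier is $\lambda\bar m$. We use four types of instructions.
\begin{itemize}
\item An \emph{inverter} keeps or damps each register and has $s_1=s_2$.
\item A \emph{fork} keeps or damps each register and has two distinct successors.
\item The \emph{sink} has all multipliers equal to $1/\Lambda$ and is its own successor.
\item The \emph{reader} of register $i$ keeps $i$, has multiplier $\tau$ for all other registers, and is followed by the sink.
\end{itemize}
Forks, readers and the sink all have the same inflows. We denote their total $\delta\sum_hw_h$ by $I$.

\begin{lemma}\label{lem:gates}
At a date event with the indicated instruction, the following hold.
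\begin{enumerate}
\item An inverter is false if its successor is weakly true, weakly true if its successor is weakly false, and true if its successor is false.
\item Let $I\le2\tau X$. A fork is true if both successors are false, and weakly false if at least one successor is true.
\item Let $I\le4X$. The sink has $v\le2\tau$.
\item Let $I\le2\tau X$. The reader of $i$ is weakly true if $x_i\ge0.9X$, and weakly false if $x_i\le2\tau X$.
\end{enumerate}
\end{lemma}

\begin{proof}
At inverters and forks, $\mu\ge1-\tau$. If $\av{v_j}\ge1/2$, the maximum in \eqref{lawv} vanishes, because $\gamma\ge3$. If $\av{v_j}\le1/(3\gamma)$, then $v\ge\frac23(1-\tau)-\tau\ge\frac12$. If $\av{v_j}\le\tau$, then
\[
v\ge(1-\tau)(1-(\gamma-1)\tau)-\tau\ge1-(\gamma+1)\tau.
\]
This proves part 1 and the first claim of part 2. At a fork with a true successor, $(\gamma-1)\av{v_j}\ge1-(\gamma+2)\tau$ and $\mu\le2$. Hence $v\le(2\gamma+5)\tau\le1/(3\gamma)$.

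At the sink, $\mu\le10/\Lambda\le\tau/2$, so $v\le\frac\tau2(1+\gamma\tau)+\tau\le2\tau$. At a reader, $X^+\ge\tau X/2$, so part 3 applies to its successor. This gives
\[
\mu(1-2\gamma\tau)-\tau\le v\le\mu(1+\gamma\tau)+\tau .
\]
If $x_i\ge0.9X$, then $\mu\ge0.9(1-\tau)$ and $v\ge1/2$. If $x_i\le2\tau X$, then $\mu\le6\tau$ and $v\le8\tau\le1/(3\gamma)$.
\end{proof}

By part 1, two consecutive inverters turn a weak truth value into the corresponding full one. An inverter therefore implements NOT, and two inverters followed by a fork implement NOR. These give AND and OR. The constants false and true are the sink preceded by two and by three inverters.

One true argument determines NOR \emph{whatever the price at the other argument is}. For instructions $T$, $S_1$ and $S_0$, we can therefore define
\[
\text{``if $T$ then $S_1$ else $S_0$''}\;=\;(T\wedge S_1)\vee(\neg T\wedge S_0).
\]
If $T$ and the selected branch have truth values, this expression has the truth value of the selected branch. On the other branch, the registers may become meaningless. This is harmless, because there we use only the bound $v\ge-\tau$.

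Let $k$ be the least integer such that $r:=\lambda^k\le\tau^2/(10n)$. A \emph{block} is a chain of $2k$ inverters. It passes on the truth value of the event that follows it, and it multiplies the damped registers by $r^2$ relative to the kept ones, up to inflows and errors. A \emph{test} of register $i$ is a block followed by the reader of $i$.

\subsection{Proof of Theorem~\ref{thm1}}

Part 1 is contained in Lemma~\ref{lem:exist}. For the other parts, we use the following classical fact. There is a deterministic two-counter machine, with its input in the first counter and the second counter initially zero, such that no computable set contains all accepted inputs and no rejected input. It follows from the existence of recursively inseparable sets \citep{Rogers} and the simulation of Turing machines by two-counter machines \citep{Minsky}. The machine can increment a counter, or test it for zero and decrement it if it is positive.

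We translate this machine into a closed program with $n=2$ and $\Lambda=20/\tau$. The economy then has six agents, and $I=0$. By \eqref{lawx}, we have $X^+\le(1-1/(2\Lambda))X$, so the sum of $X$ along any path of running events is at most $4\Lambda^2\delta$. The product of all error factors in \eqref{lawx} along a path therefore tends to one as $K\to\infty$, uniformly in the length of the path. We fix $K$ so large that each $x_h$ always lies within $1\%$ of its \emph{nominal} value, which is its initial value times the product of the multipliers.

The value $\nu_i$ of counter $i\in\{1,2\}$ is represented by the nominal ratio
\[
x_i/x_0=r^{2\nu_i-1}.
\]
A block that damps only register $i$ increments this counter. A block that damps all registers except $i$ decrements it. The logical operations keep all registers, and so they leave both counters unchanged.

In the test of register $i$, the block damps only the register of the other counter. At the reader, that register is at most $2rx_0$. If $\nu_i=0$, then $x_0\le2rx_i$, and so $x_i\ge0.9X$. If $\nu_i\ge1$, then $x_i\le2rx_0\le2\tau X$. By Lemma~\ref{lem:gates}, the test is true if the counter is zero and false otherwise.

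We replace each command of the machine by the corresponding block or conditional, and we replace acceptance and rejection by the constants true and false. Suppose that the machine halts from some configuration. Backward induction along its finite computation shows that, in every equilibrium, a date event that represents this configuration is true if the machine accepts and false if it rejects.

For the input $\nu$, start at the machine's first command with
\[
x_0=r\delta/3,\qquad x_1=r^{2\nu}\delta/3,\qquad x_2=\delta/3 .
\]
Then $\delta/3\le X\le\delta$. By \eqref{reveal}, every equilibrium has a date-0 price of at least $1+2\delta/3$ if $\nu$ is accepted, and of at most $1+\delta/100$ if $\nu$ is rejected. Let $\eta=\delta/4$. Comparing the output of an algorithm as in part 2 with $1+\delta/3$ would separate the accepted inputs from the rejected ones. This proves part 2.

For part 3, include one more fork in the program, which keeps all registers. Its first successor is the machine's first command. Its second successor is a block that increments the first counter and returns to the fork. Start at this fork with both counters equal to zero. For each $\nu$, we can compute a date event at which the machine begins its work on input $\nu$, as well as the nominal value $\bar X$ of $X$ at this event. By \eqref{reveal}, approximating the price there to within $\bar X/2$ and comparing it with $1+\bar X$ would again separate accepted from rejected inputs. \hfill$\Box$

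\subsection{Proof of Theorem~\ref{thm2}}

It remains to prove parts 2 and 3. By padding and the time hierarchy theorem \citep{HS}, there is an $\mathsf{EXP}$-hard language $L$ that can be decided in time $2^{O(\sigma)}$ on inputs of length $\sigma$, but not in time $O(2^\sigma)$. In this subsection, $O(\cdot)$ has its usual meaning.

Every language decidable in time $2^{O(\sigma)}$ is accepted by an alternating Turing machine in space $O(\sigma)$ \citep{CKS}. After standard normalizations, the machine for $L$ has one tape with $n$ binary cells, where $\sigma\le n=O(\sigma)$, and the tape initially encodes the input. The machine has two moves in every non-halting configuration, and it halts along every branch. An existential configuration accepts if at least one move leads to an accepting configuration, and a universal configuration accepts if both moves do.

\medskip\noindent\emph{The program.}
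We use an open program in which register $i\ge1$ stores cell $i$. The control state and the head position are part of the instruction. Every inverter and fork damps register 0. Unless stated otherwise, these instructions keep the other registers, and all instructions have the inflows
\[
w_0=\tau^2/2,\qquad w_i=1/\Lambda\quad(i\ge1).
\]
In the test of register $i$, the block damps all registers except $i$. To \emph{write} a bit into register $i$, we use a block that also damps $i$, followed by two inverters. If the bit is one, the first of these two inverters has the inflow $w_i=1$.

The machine may run for exponentially many steps, so we must prevent errors from accumulating. We therefore begin each step with a sweep over $i=1,\ldots,n$, which executes
\[
\text{if test$(i)$ then write $1$ into $i$, else write $0$ into $i$.}
\]
The sweep records the scanned bit in the instruction. The program then takes the OR or the AND of the two moves. Each move writes the new bit and starts the next sweep. Halting states are replaced by constants. The program has $O(n^2k)$ instructions, and $k=O(\log n)$.

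There is a number $\ell=O(nk)$, independent of $\Lambda$, with the following property. At most $\ell$ periods pass from date 0, or from the beginning of a write to register $i$, until the next write to $i$ begins or a reader or the sink is reached. Let $\Lambda=100n\ell/\tau^2$. Take $K$, polynomial in $n$, so large that the errors in \eqref{lawx} compound to less than $1\%$ over $\ell$ periods. Let $\epsilon=\delta^2$. Initially, set $x_0=\tau\delta$, set $x_i=\delta$ if cell $i$ contains a one, and set $x_i=\tau^2\delta/2$ otherwise.

\medskip\noindent\emph{Correctness.}
Consider any $\epsilon$-equilibrium. Since $1-0.55\tau\le\lambda\bar m\le1-\tau/2$, equation \eqref{lawx} shows that every inverter and fork maps the interval $[\tau\delta/2,\,2\tau\delta]$ for $x_0$ into itself. Hence $I\le\tau^2\delta\le2\tau X$ at every event up to and including the first reader or sink, and Lemma~\ref{lem:gates} applies.

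Now follow any path that takes the correct branch of each conditional. We claim that, outside the writes to $i$ and the tests of other registers,
\begin{equation}\label{bits}
x_i\le\tau^2\delta\ \text{ if the stored bit is }0,\qquad \delta/2\le x_i\le2\delta\ \text{ if it is }1 .
\end{equation}
Suppose that $x_i\le2\delta$ when a write to $i$ begins. Until the next write begins, the remainder of the old content and the default inflows contribute at most
\[
1.01\,(2r^2+\ell/\Lambda)\,\delta\le\tau^2\delta/4
\]
to $x_i$. If a one is written, the extra inflow contributes between $0.9\delta$ and $1.01\delta$, because $\bar m^{\ell}\ge0.99$. The same estimates for the inflows and the decay cover the periods before the first write. Thus, \eqref{bits} follows by induction.

At the reader in a test of $i$, each register other than $0$ and $i$ is at most $1.01(2r^2+2k/\Lambda)\delta\le\tau\delta/n$. Therefore,
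\[
\tau\delta/2\le X\le x_i+3\tau\delta .
\]
By \eqref{bits}, we have $x_i\ge0.9X$ if the bit is one, and $x_i\le2\tau X$ if it is zero. So every test on these paths returns the stored bit. By backward induction on the machine's finite computation tree, the initial date event is true if the input belongs to $L$, and false otherwise.

\medskip\noindent\emph{The lower bounds.}
At date 0, the value of $X$ is known, and $X\ge\tau\delta\ge2\epsilon$. By \eqref{reveal}, comparing any solution of \textsc{Price} with $1+X$ decides membership in $L$. The instance can be constructed in polynomial time, and it has $H=n+4=O(\sigma)$ agents. All endowments are positive. They, the dividends, and their reciprocals are bounded by a polynomial in $n$, as are $Z$, $1/\epsilon$ and the length of the input. This proves $\mathsf{EXP}$-hardness.

Choose $c>0$ such that $cH\le\sigma/2$ for all $\sigma\geq1$. An algorithm that took at most $2^{cH}$ steps on all but finitely many of these instances would decide $L$ in time $O(2^{\sigma})$, which is impossible. This proves part 2.

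Finally, the economy and $\epsilon$ depend only on $\sigma$, and the input enters only through the initial shares. Circuits as in part 3 would place $L$, and hence all of $\mathsf{EXP}$, in $\mathsf{P/poly}$. \hfill$\Box$

\section{Conclusion}\label{sec:con}

In an exchange economy with one asset and identical preferences, exact equilibria cannot be approximated by any algorithm, and the cost of finding approximate equilibria grows exponentially with the number of agents. A general solution method with a guaranteed error bound, or with a guaranteed polynomial running time, must therefore restrict the economy or change the equilibrium concept.

These are worst-case results, and they do not say that a particular calibrated model is hard to solve. Our economies have very unequal incomes, and their computations take place on histories of small probability, although the outcome is visible in the date-0 price. Accordingly, Theorem~\ref{thm2} requires small Euler errors at all date events. It does not apply to errors that are small only on average.

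Three questions remain. Theorem~\ref{thm1} uses states in which some agents have no income, and we do not know whether it holds with strictly positive endowments, as Theorem~\ref{thm2} does. The gates require risk aversion above two, so lower values need a different argument. Finally, we have not treated production economies such as that of \citet{KrS}.

\end{document}
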